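# Obstructions to Schnyder woods in maps of higher genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonçalves, Knauer and Lévêque conjectured that every essentially 3-connected map on an orientable surface of positive genus has a Schnyder wood. We disprove this conjecture for every genus $g\ge 2$, by simple 3-connected maps of arbitrarily large face-width. We also give a map with four edges that has no non-constant Schnyder labeling. Finally, we determine exactly which maps of face-width $\Omega(g^2)$ have a Schnyder wood. As a consequence, the conjecture does hold for such maps if they have no vertices of degree three and no triangular faces.

## 1 Introduction

A classical theorem of Schnyder [12] states that the inner edges of a plane triangulation can be oriented and 3-colored so that the same pattern appears around all inner vertices. Felsner [6] and Miller [10] extended these *Schnyder woods* to 3-connected plane graphs. For other orientable surfaces, they were defined by Gonçalves, Knauer and Lévêque [7] in terms of angles.

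A *map* is a graph with a 2-cell drawing in a closed oriented surface. As in [7], loops and parallel edges are allowed, but contractible cycles of length one or two are not. A *Schnyder labeling* gives each angle a label from $\mathbb Z_3$ so that, when we pass counterclockwise to the next angle around a vertex or a face, the label increases by 0 or 1. The *type* of a vertex or a face is one third of the number of increases by 1 around it. A *Schnyder wood* is a Schnyder labeling in which all vertices and faces have positive type. In [7], these are called EDGE, $\mathbb N^*$-VERTEX, $\mathbb N^*$-FACE angle labelings.

A map is *essentially 3-connected* if its lift to the universal cover is 3-connected. This condition is necessary for a Schnyder wood to exist in positive genus [7], and on the torus it is also sufficient.

**Theorem 1** (Gonçalves and Lévêque [8]). *A toroidal map has a Schnyder wood if and only if it is essentially 3-connected.*

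**Conjecture 2** (Gonçalves, Knauer and Lévêque [7]). *A map of genus $g\ge1$ has a Schnyder wood if and only if it is essentially 3-connected.*

The evidence for $g\ge2$ comes from triangulations. Albar, Gonçalves and Knauer [1] proved that simple triangulations have orientations in which all outdegrees are positive multiples of three, confirming a conjecture of Barát and Thomassen [3]. Suagee [13] announced the existence of Schnyder woods in triangulations of large edge-width.

Our main result is that Conjecture 2 fails on every surface not covered by Theorem 1. Recall that the *face-width* of a map is the least number of points in which a non-contractible closed curve meets the graph.

**Theorem 3.** *For all integers $g\ge2$ and $t\ge1$, there exists a simple, 3-connected and essentially 3-connected map of genus $g$ and face-width at least $t$ such that in each of its Schnyder labelings, at least $g-1$ vertices or faces have type 0. In particular, this map has no Schnyder wood.*

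Constant labelings are always Schnyder labelings, and it was left open in [7] whether a non-trivial one must exist. The answer is negative.

**Theorem 4.** *The map of genus two obtained from an octagon by gluing the opposite sides is essentially 3-connected, and all its Schnyder labelings are constant.*

For maps of large face-width, we can say what should replace the conjecture. The *angle quadrangulation* $Q$ of a map $G$ has a vertex for each vertex and each face of $G$, and an edge for each angle. It is bipartite. Each face of $Q$ has four *corners* and contains exactly one edge of $G$, with which we identify it.

A *winding number assignment* is a pair $(k,Z)$, where $k:V(Q)\to\{1,2,\ldots\}$, $Z$ is a set of faces of $Q$, and
$$\sum_{v\in V(Q)}(k(v)-1)+|Z|=2g-2. \tag{1}$$
A Schnyder wood *realizes* $(k,Z)$ if each $v\in V(Q)$ has type $k(v)$ and $Z$ is the set of edges of $G$ whose four angles have the same label. Every Schnyder wood realizes a winding number assignment (Observation 7).

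For $L\subseteq V(Q)$, let $Q\langle L\rangle$ be the complex formed by $L$, the edges with both ends in $L$, and the faces with all corners in $L$. We say that $L$ is a *patch* if this complex is non-empty, connected and simply connected. A *run* of $L$ is a maximal sequence of consecutive corners at vertices of $L$ in a face that does not belong to $Q\langle L\rangle$. The *perimeter* $p(L)$ is the sum of $3-j$ over all runs, where $j\in\{1,2,3\}$ is the number of corners of the run. For a patch, this is the length of the closed walk surrounding it. Denoting by $j_f$ the number of corners of a face $f$ at vertices of $L$, we let
$$\operatorname{load}(L)=3\sum_{v\in L}(k(v)-1)+\sum_{f\in Z}\min(3,j_f).$$

**Theorem 5.** *There exists a constant $c$ such that the following holds for every map $G$ of genus $g\ge1$ and face-width at least $cg^2$. A winding number assignment is realized by a Schnyder wood of $G$ if and only if every patch $L$ satisfies*
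$$\operatorname{load}(L)\le p(L)/2-3. \tag{2}$$

Since loads are at most $6g-6$, only patches of perimeter less than $12g$ can violate (2).

**Corollary 6.** *Every essentially 3-connected map of genus $g\ge1$ and face-width at least $cg^2$ without vertices of degree three and without triangular faces has a Schnyder wood.*

Let us remark that the map from Theorem 4 shows that the assumption on face-width cannot be dropped from either statement. We have not tried to optimize the bound, and we do not characterize the maps of small face-width that have a Schnyder wood. The special case of triangulations, posed in [7] as a separate conjecture, is not affected by our examples.

### Proof outline

We adapt the approach that Dvořák and Pekárek [5] took to 3-coloring of triangle-free toroidal graphs. They record a coloring by its winding numbers, which have a prescribed sum. They decide whether given winding numbers can be realized by a cut condition of Dvořák and Lidický [4]. This lets them describe infinite families of obstructions by templates, whose faces can be filled by quadrangulations without changing the answer.

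In our setting, the types are the winding numbers, (1) is the prescribed sum, and (2) is the cut condition. The identity (1) is from [7], where it is used to show that maps whose vertices and faces have degree at most five force $Z\ne\emptyset$. We give a template whose fillings yield such maps in which no edge can belong to $Z$. This proves Theorem 3.

For Theorem 5, Hall's theorem turns (2) into a solution of the local constraints. Such a solution comes from a labeling exactly when its homology class vanishes modulo three, as in [7]. Following the treatment of 3-colorings by Bang, Dvořák, Heath and Lidický [2], we consider the polytope of achievable homology classes. The main step is to show that this polytope is wide in every lattice direction (Lemma 16).

### Algorithmic remarks

For fixed $g$, a map with $m$ edges has $O(m^{2g-2})$ winding number assignments. By Lemma 14, under the assumptions of Theorem 5 each of them can be tested by a single bipartite matching computation. To construct a Schnyder wood, it suffices to try the $O(m^{2g})$ possible homology classes and apply the rounding from Lemma 15.

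## 2 Preliminaries

Throughout, $G$ is a map in a surface $S$ of genus $g\ge1$, its face-width is $w$, and $Q$ is its angle quadrangulation. A closed walk in $Q$ meets $G$ only in every second vertex. Hence, every non-contractible closed walk in $Q$ has length at least $2w$.

A labeling of the angles of $G$ is a labeling of the edges of $Q$. The *jump* at a corner at a vertex $v$ of $Q$ is the label of the edge following the corner counterclockwise around $v$, minus the label of the edge preceding it. Thus, Schnyder labelings are those in which all jumps are 0 or 1. The four jumps in a face of $Q$ are the successive differences of labels along its boundary, and so they sum to zero modulo three. In a Schnyder labeling, either none or exactly three of them are therefore equal to 1.

**Observation 7** ([7]). *Consider a Schnyder labeling. Let $k(v)\ge0$ be the type of $v\in V(Q)$, and let $Z$ be the set of faces of $Q$ in which all jumps are 0. Then (1) holds.*

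*Proof.* Counting the jumps equal to 1 by vertices and by faces gives $3\sum_v k(v)=3(|E(G)|-|Z|)$. By Euler's formula, $|E(G)|-|V(Q)|=2g-2$. ∎

A drawing is *polyhedral* if each face is bounded by a cycle of length at least three and any two closed faces are disjoint, meet in one vertex, or meet in one edge. In such a drawing, for each vertex $x$, the faces incident with $x$ form a wheel. That is, their edges not incident with $x$ form a cycle $R_x$ through all neighbors of $x$, see [11].

**Observation 8.** *A connected graph with a polyhedral drawing is 3-connected, and so is its lift to the universal cover.*

*Proof.* The wheels lift, and thus the same argument applies to both graphs. For vertices $x\ne y$, the graphs $R_x-y$ and $R_y-x$ are connected, and they intersect if $x$ and $y$ are adjacent. Hence, any path between two other vertices can be rerouted to avoid $x$ and $y$. ∎

We also need the flatness theorem.

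**Theorem 9** (Kannan and Lovász [9]). *There exists a constant $c_0$ such that for every non-empty compact convex set $P\subset\mathbb R^d$ disjoint from $\mathbb Z^d$, some non-zero $a\in\mathbb Z^d$ satisfies $\max_{x\in P}a\cdot x-\min_{x\in P}a\cdot x\le c_0d^2$.*

## 3 Maps without Schnyder woods

### 3.1 A template

We use Conway's gyro operation, which turns the square grid into the Cairo tiling. Let $M$ be a polyhedral map. The map $M^\circ$ is obtained as follows.

- Subdivide each edge $uv$ to a path $u\,[uv]\,[vu]\,v$.
- In each face $f$, add a vertex $c_f$, and join it to $[uv]$ whenever $v$ follows $u$ counterclockwise on the boundary of $f$.

The vertices of $M$ keep their degrees, and $c_f$ has degree $|f|$. The subdividing vertices have degree three, and every edge of $M^\circ$ is incident with one of them. The faces of $M^\circ$ are the pentagons
$$P(f,v)=c_f\,[uv]\,[vu]\,v\,[vx],$$
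where $u,v,x$ are consecutive counterclockwise on the boundary of $f$.

**Lemma 10.** *The map $M^\circ$ is polyhedral, and its face-width is at least that of $M$.*

*Proof.* Consider distinct pentagons $P(f,v)$ and $P(f',v')$.

- If $f=f'$, they share $c_f$. They share anything else only if $v$ and $v'$ are consecutive on $f$, and then they meet in one edge incident with $c_f$.
- If $v=v'$, they share $v$. They share anything else only if $f$ and $f'$ are consecutive around $v$, and then they meet in one edge incident with $v$.
- Otherwise, they can only share the two vertices subdividing the unique common edge of $f$ and $f'$. If they share both, they also share the edge joining them.

The claim on face-width holds since the drawing of $M^\circ$ contains that of $M$. ∎

*Proof of Theorem 3.* Take the box $[0,2g+1]\times[0,3]\times[0,1]$ and remove the tunnels $(2i-1,2i)\times(1,2)\times[0,1]$ for $i=1,\ldots,g$. The boundary of this solid is a surface of genus $g$, and its division into unit squares is our template $M_1$. Let $M_t$ be obtained by filling each square by a $t\times t$ grid. The map $M_t$ is a polyhedral quadrangulation. The eight corners of the box have degree three, the $8g$ corners of the tunnels have degree five, and all other vertices have degree four.

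A closed curve meeting $M_t$ in fewer than $t$ points varies by less than 1 in each coordinate. It therefore lies in the open star of a vertex of $M_1$, and so it is contractible. Hence, $M_t$ has face-width at least $t$.

Let $G=M_t^\circ$. By Lemma 10 and Observation 8, $G$ is simple, 3-connected and essentially 3-connected, and it has face-width at least $t$.

Consider a Schnyder labeling of $G$, let $Z$ be as in Observation 7, and let $z$ be the number of vertices and faces of type 0. All vertices and faces of $G$ have degree at most five, and thus all types are 0 or 1. Hence, (1) reads
$$|Z|-z=2g-2.$$
Each edge in $Z$ has an end of degree three. At most two jumps at this end are equal to 1, and so it has type 0. Consequently $|Z|\le3z$, which gives $z\ge g-1$. ∎

Let us remark that the dual maps are counterexamples as well. They are 5-regular, and each of their edges is incident with a triangular face.

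### 3.2 The octagon

*Proof of Theorem 4.* The lift of this map to the universal cover is the regular tiling of the hyperbolic plane by octagons, with eight of them at each vertex. This tiling is polyhedral, and thus the map is essentially 3-connected.

Number the angles of the octagon counterclockwise by the elements of $\mathbb Z_8$. The angle following $i$ around the face is $i+1$. The side from $i-1$ to $i$ is glued to the side from $i+4$ to $i+3$, and thus the angle following $i$ around the vertex is $i+3$.

Let $\ell$ be a Schnyder labeling, and let $x_i\in\{0,1\}$ be congruent to $\ell(i+1)-\ell(i)$. The condition at the vertex says that $x_i+x_{i+1}+x_{i+2}\neq2$ for every $i$. Moreover, $\sum_i x_i$ is divisible by three.

If three consecutive terms are equal to 1, then so is the next one, and thus all eight are. This is impossible, since 8 is not divisible by three. Therefore, any three consecutive terms include at most one 1. Then at most two of the eight terms are equal to 1, and so none is. Hence, $\ell$ is constant. ∎

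## 4 Winding number assignments

In this section, we fix a winding number assignment $(k,Z)$. By (1), the load of any set is at most $6g-6$, and the loads of pairwise disjoint sets sum to at most $4(2g-2)$.

### 4.1 Markings and slack

For $v\in V(Q)$, let $b(v)$ be $\deg v-3k(v)$ minus the number of corners at $v$ that belong to faces of $Z$. By (1) and Euler's formula, $\sum_v b(v)$ is the number of faces not in $Z$.

A *marking* chooses one corner in each face not in $Z$ so that exactly $b(v)$ corners are chosen at each vertex $v$. A Schnyder wood realizing $(k,Z)$ gives a marking, by choosing the corners with jump 0.

The *slack* $s(L)$ of a set $L\subseteq V(Q)$ is $\sum_{v\in L}b(v)$ minus the number of faces of $Q\langle L\rangle$ not in $Z$. It is the sum of the slacks of the components of $Q\langle L\rangle$. Hall's theorem gives the first part of the following observation, and the second part is immediate.

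**Observation 11.** *A marking exists if and only if $s(L)\ge0$ for all $L\subseteq V(Q)$. For any marking, $s(L)$ is the number of faces whose marked corner is in $L$ and which have a corner outside of $L$.*

Let $\Sigma_L$ be a small closed regular neighborhood of $Q\langle L\rangle$, and let $\chi(L)$ be its Euler characteristic. The *boundary curves* of $L$ are the components of the boundary of $\Sigma_L$. They cross once each edge with exactly one end in $L$, and we call the other end of such an edge its *outer end*. They consist of one arc for each run, cutting this run off from the rest of its face.

Let us slide each crossing to the outer end of its edge, and each arc to the path of length $3-j$ through the corners it does not cut off. This turns each boundary curve into a homotopic closed walk in $Q$, its *outer walk*. The lengths of the outer walks are even and sum to $p(L)$. If a boundary curve bounds a disk, then any passage of a walk through this disk can be replaced by a part of the outer walk, without changing the homotopy class.

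**Lemma 12.** *Every set $L\subseteq V(Q)$ satisfies $s(L)=p(L)/2-3\chi(L)-\operatorname{load}(L)$.*

*Proof.* Let $Q\langle L\rangle$ have $e$ edges and $q$ faces, and let $d$ edges have exactly one end in $L$. There are $d$ runs. A run with $j$ corners contains $j-1$ sides of edges, and the total number of these sides is $\lambda=2e-4q$. Hence,
$$p(L)=2d-\lambda. \tag{3}$$
Since $\chi(L)=|L|-e+q$, we get $p(L)/2-3\chi(L)=2e+d-3|L|-q$.

The degrees of the vertices of $L$ sum to $2e+d$, and thus this expression would equal $s(L)$ for $k\equiv1$ and $Z=\emptyset$. Each vertex $v\in L$ decreases it by $3(k(v)-1)$. Each face $f\in Z$ decreases it by $j_f$ if $j_f\le3$, and by $4-1$ if $j_f=4$. ∎

**Lemma 13.** *If $Q\langle L\rangle$ is non-empty and connected, then one of the following holds.*

1. *$s(L)\ge w-6g$.*
2. *$L$ is **local**: one of its boundary curves bounds a disk $\Delta_L$ containing $\Sigma_L$.*
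3. *$L$ is **global**: the complement of $\Sigma_L$ consists of $r\ge0$ disjoint open disks, the **holes** of $L$. In this case, $s(L)\ge p(L)/2+3r$.*

*Proof.* If some boundary curve is non-contractible, then $p(L)\ge2w$ and $\chi(L)\le0$, and Lemma 12 gives the first outcome. Otherwise, each boundary curve bounds a disk. If one of these disks contains $\Sigma_L$, then $L$ is local. If none does, then $L$ is global and $\chi(L)=2-2g-r$, and the inequality follows from Lemma 12. ∎

**Lemma 14.** *If a marking exists, then all patches satisfy (2). The converse holds when $w\ge6g$.*

*Proof.* By Lemma 12, a patch satisfies (2) exactly when its slack is non-negative. Hence, the first claim follows from Observation 11.

For the converse, it suffices to show that $s(L)\ge0$ whenever $Q\langle L\rangle$ is connected. By Lemma 13, we can assume that $L$ is local. The vertices drawn in $\Delta_L$ form a patch $L'\supseteq L$, whose boundary curve is the boundary of $\Delta_L$. We have $p(L)\ge p(L')$, $\chi(L)\le1$ and $\operatorname{load}(L)\le\operatorname{load}(L')$. Thus $s(L)\ge s(L')\ge0$. ∎

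### 4.2 The polytope of homology classes

Let $\widehat Q$ be the graph drawn in $S$ with a vertex for each vertex and each face of $Q$, and with an edge for each corner, directed from the vertex to the face. The faces of $\widehat Q$ correspond to the edges of $Q$. Thus, functions on corners are 1-chains, labelings are 2-chains modulo three, and the jumps of a labeling form its boundary.

A *fractional marking* is a non-negative real function $\mu$ on corners that vanishes on the faces of $Z$, sums to 1 on each other face, and sums to $b(v)$ at each vertex $v$. Markings are exactly the integral fractional markings.

Suppose that a marking $\mu_0$ exists. For each fractional marking $\mu$, the difference $\mu-\mu_0$ is a 1-cycle. The homology classes of these cycles form a polytope $P\subset H_1(S;\mathbb R)\cong\mathbb R^{2g}$.

**Lemma 15.** *There exists $h_0\in H_1(S;\mathbb Z)$ such that if $P$ intersects $h_0+3H_1(S;\mathbb Z)$, then $(k,Z)$ is realized by a Schnyder wood.*

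*Proof.* For a marking $\mu$, let $x_\mu$ be 1 on the unmarked corners of faces not in $Z$, and 0 on all other corners. It sums to $3k(v)$ at each vertex $v$, and to 0 or 3 on each face. Hence, $x_\mu$ is a cycle modulo three. If it is a boundary modulo three, then it is the jump function of a Schnyder wood realizing $(k,Z)$.

Let $h_0$ be an integral class reducing to the class of $x_{\mu_0}$ modulo three, and suppose that $h\in P$ is an integral class congruent to $h_0$. Choose an integral cycle $\zeta$ representing $h$. Then $\mu_0+\zeta+\partial\pi$ is a fractional marking for some real 2-chain $\pi$.

Each coordinate of $\partial\lfloor\pi\rfloor$ is the floor or the ceiling of the corresponding coordinate of $\partial\pi$. Therefore, $\mu=\mu_0+\zeta+\partial\lfloor\pi\rfloor$ is a marking. Since $x_\mu=x_{\mu_0}-(\mu-\mu_0)$, the class of $x_\mu$ modulo three is $h_0-h=0$. ∎

### 4.3 The width of the polytope

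**Lemma 16.** *Suppose that a marking exists. Let $a\in H^1(S;\mathbb Z)$ be non-zero, and let $W=\max_Pa-\min_Pa$. Then $w\le44W+363g$.*

*Proof.* We can assume that $W<w-6g$. We find a small set $T$ of vertices and a non-contractible closed walk that stays close to $T$.

**Duality.** Represent $a$ by an integral cocycle $\alpha$ on $\widehat Q$. We view a function on $V(Q)$ also as a function on corners, and we write $\max_f$ for the maximum over the corners of a face $f$. Fractional markings are the solutions of a transportation problem. By duality and total unimodularity, there are integral functions $y_1$ and $y_2$ on $V(Q)$ such that $\alpha_1=\alpha+y_1$ and $\alpha_2=-\alpha+y_2$ satisfy
$$\begin{aligned}
\max_\mu\,\langle\alpha,\mu\rangle&=\sum_{f\notin Z}\max\nolimits_f\alpha_1-\sum_vb(v)y_1(v),\\
\max_\mu\,\langle-\alpha,\mu\rangle&=\sum_{f\notin Z}\max\nolimits_f\alpha_2-\sum_vb(v)y_2(v).
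\end{aligned}$$
Let $Y=y_1+y_2=\alpha_1+\alpha_2$, and for an integer $t$, let $L_t=\{v:Y(v)\le t\}$. For $f\notin Z$, the integer
$$\varepsilon_f=\max\nolimits_f\alpha_1+\max\nolimits_f\alpha_2-\max\nolimits_fY$$
is non-negative. Let $v_f$ be the vertex at the corner of $f$ marked by $\mu_0$. Adding the two equalities and using Observation 11, we obtain
$$W=\sum_{f\notin Z}\varepsilon_f+\sum_{f\notin Z}\bigl(\max\nolimits_fY-Y(v_f)\bigr)=\sum_{f\notin Z}\varepsilon_f+\sum_ts(L_t). \tag{4}$$

All slacks are non-negative. Hence, each component of each set $L_t$ has slack at most $W$, and by Lemma 13 it is local or global. The set $L_t$ is empty for small $t$ and equal to $V(Q)$ for large $t$. By adding a constant to $y_1$, we can thus assume that $L_0$ has a global component $N$, while all components of $L_{-1}$ are local.

**The set $T$.** Call a component $L$ of $L_{-1}$ *large* if the outer walk of the boundary of $\Delta_L$ has length greater than six. Let $T$ consist of

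- one vertex from each face $f$ such that $f\in Z$ or $\varepsilon_f>0$,
- the vertices of all outer walks of $N$, and
- the vertices of the outer walk of the boundary of $\Delta_L$, for each large component $L$.

The first item contributes at most $2g-2+\sum_f\varepsilon_f$ vertices. By Lemma 13, the second contributes at most $2s(N)$. If the walk in the third item has length $n\ge8$, then Lemma 12 gives $n/8\le n/2-3\le s(L)+\operatorname{load}(L)$. Together with (4), this shows that
$$|T|\le8W+33(2g-2)\le8W+66g.$$

**A non-contractible closed walk.** The function $\alpha_1$ is a cocycle representing $a$. Hence, for each edge $uv$ of $Q$, the difference $\eta(u,v)$ between the values of $\alpha_1$ at the corners at $v$ and at $u$ is the same in both incident faces.

In each face and for each integer $t$, cut off by an arc each maximal sequence of at most three consecutive corners on which $\alpha_1\le t$, unless $\alpha_1\le t$ on the whole face. These arcs can be drawn disjointly, and $|\eta(u,v)|$ of them end on each side of the edge $uv$. They thus join into closed curves. Any closed walk of $Q$ crosses these curves, algebraically, as many times as the sum of $\eta$ along it.

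Since $a\ne0$, one of the curves is non-contractible. By pushing each of its arcs onto the corners it cuts off, we obtain a non-contractible closed walk $C$ in $Q$. Each vertex of $C$ has a corner in some face $f$ at which $\alpha_1<\max_f\alpha_1$.

We claim that

(∗) *each vertex $u$ of $C$ with $u\in N$ and $Y(u)=0$ is at distance at most two from $T$.*

Indeed, let $f$ be a face as above for $u$. If $f\in Z$ or $\varepsilon_f>0$, then $f$ is incident with a vertex of $T$. Otherwise,
$$0=Y(u)<\max\nolimits_f\alpha_1+\max\nolimits_f\alpha_2=\max\nolimits_fY.$$
Then $f$ is incident with an edge leaving $N$, and the outer end of this edge belongs to $T$. This proves (∗).

**Shortening the walk.** Consider the holes of $N$ and the disks $\Delta_L$ for the components $L$ of $L_{-1}$. By taking the neighborhoods $\Sigma_L$ thinner than $\Sigma_N$, we make their boundaries disjoint. Since $g\ge1$, any two of these disks are then nested or disjoint. Each vertex $u$ outside of all of them satisfies $u\in N$ and $Y(u)=0$.

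The walk $C$ is not contained in any of the disks. Replace each passage of $C$ through an inclusion-wise maximal disk by a part of the corresponding outer walk. We obtain a non-contractible closed walk $C'$, and we claim that all its vertices are at distance at most five from $T$.

For the vertices of $C$ outside of the disks, this follows from (∗). The outer walks of holes and of large components are contained in $T$. It remains to consider a maximal disk $\Delta_L$ such that $L$ is not large. By maximality, $L\subseteq N$. Let $u$ be the outer end of an edge through which $C$ enters $\Delta_L$, so that $Y(u)\ge0$. If $u\notin N$, then $u\in T$, and otherwise (∗) applies to $u$. The whole outer walk is at distance at most three from $u$, and the claim follows.

Finally, join each vertex of $C'$ to a nearest vertex of $T$ by a shortest path. This shows that $C'$ is homotopic to a concatenation of walks of length at most 11 with ends in $T$. Split this concatenation at repeated ends for as long as possible. One of the resulting closed walks is non-contractible, and it consists of at most $|T|$ of the pieces. Therefore $2w\le11|T|\le88W+726g$. ∎

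## 5 A complete description for large face-width

*Proof of Theorem 5.* Let $c=528c_0+364$, where $c_0$ is the constant from Theorem 9. A Schnyder wood realizing $(k,Z)$ gives a marking, and thus (2) is necessary by Lemma 14.

Conversely, suppose that all patches satisfy (2). By Lemma 14, a marking exists. Let $P$ be the polytope from Section 4.2, and let $h_0$ be as in Lemma 15. If no Schnyder wood realizes $(k,Z)$, then $(P-h_0)/3$ contains no integral point. By Theorem 9, there is a non-zero $a\in H^1(S;\mathbb Z)$ such that $\max_Pa-\min_Pa\le12c_0g^2$. Lemma 16 now gives
$$w\le528c_0g^2+363g<cg^2,$$
which is a contradiction. ∎

*Proof of Corollary 6.* By the assumptions, $Q$ has minimum degree at least four. It has no 2-cycles, since a contractible one would give a cut vertex in the lift of $G$ and a non-contractible one would contradict the bound on face-width. In particular, the four corners of each face are at distinct vertices.

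Let $C$ be a shortest non-contractible cycle in $Q$. It has length at least $32g^2$, and distances along $C$ are equal to distances in $Q$. Choose $2g-2$ vertices of $C$ at pairwise distance at least $16g$. Let $Z$ consist of one face incident with each of them, and let $k\equiv1$. We verify (2) for a patch $L$.

Suppose first that at most one face of $Z$ has a corner in $L$, so that $\operatorname{load}(L)\le\min(3,|L|)$. In the notation from the proof of Lemma 12, we have
$$2e+d\ge4|L|=4(1+e-q),$$
that is, $d\ge4+\lambda$. By (3), $p(L)/2-3\ge1+\lambda/2$. Here $\lambda$ is the length of the boundary walk of $Q\langle L\rangle$. It is at least 2 if $|L|=2$, and at least 4 if $|L|\ge3$. Hence, (2) holds.

Suppose now that two faces of $Z$ have corners in $L$, and let $u$ and $u'$ be the chosen vertices incident with them. If $u\notin L$, then $u$ is at distance at most two from the outer walk of $L$. If $u\in L$, then the passage of $C$ through $L$ containing $u$ is homotopic to a part of the outer walk of length at most $p(L)/2$. By the minimality of $C$, the passage is not longer than this part, and so $u$ is at distance at most $p(L)/4$ from the outer walk.

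The same holds for $u'$, and thus $16g\le p(L)+4$. Therefore $p(L)\ge12g$, and $p(L)/2-3\ge6g-3\ge\operatorname{load}(L)$.

The corollary now follows from Theorem 5. ∎

Let us finally return to the map from Theorem 4. It has no vertices of degree three and no triangular faces. For $k\equiv2$ and $Z=\emptyset$, we obtain a marking by choosing a corner at the vertex in two faces of $Q$ and a corner at the face in the other two. By Lemma 14, all its patches thus satisfy (2), and yet it has no Schnyder wood. The obstruction in Theorem 4 is therefore purely homological, while the one in Theorem 3 is local.
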